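# The Hodge standard conjecture for Frobenius incidence varieties, and its independence of the polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada proved that Frobenius incidence varieties have polynomial point counts. For the point–hyperplane members of the family he also proved that the primitive lattice of algebraic cycles is definite. We prove that every Frobenius incidence variety has a Tate motive over $\mathbb Z[1/p]$ and satisfies Grothendieck's Hodge standard conjecture, in every codimension and for every ample class. The same holds for all Demazure compactifications of Deligne–Lusztig varieties of $\mathrm{GL}_n$. The main step is a theorem about arbitrary smooth projective varieties: if the Lefschetz and Hodge standard conjectures hold for one ample class, then they hold for every real ample class.

## 1. Introduction

### 1.1 The varieties

Let $l,c\ge1$ and $a:=n-l-c\ge1$. Let $r,s$ be powers of a prime $p$ with $q:=rs>1$. Shimada's *Frobenius incidence variety* [Sh] is
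$$X[r,s]^c_l=\{(L,M)\in \mathrm{Gr}(l,n)\times \mathrm{Gr}(n-c,n): L^r\subset M,\ L\subset M^s\},$$
where $L^r$ is the image of $L$ under the $r$-th power Frobenius. It is smooth, projective and geometrically irreducible of dimension $a(l+c)$ [Sh, Prop. 1.1].

Let $\mathrm{Fl}$ be the variety of complete flags in $\mathbb F_q^n$, and let $F$ be the $q$-th power Frobenius. For subsets $I_1,\dots,I_m$ of $S=\{1,\dots,n-1\}$ put
$$X(I_1,\dots,I_m)=\{(V^0,\dots,V^m)\in \mathrm{Fl}^{m+1}: V^{j-1}_i=V^j_i \text{ for } i\notin I_j,\ \ V^m=FV^0\}.$$
For a word $w=i_1\cdots i_m$ in $S$ write $\overline X(w)=X(\{i_1\},\dots,\{i_m\})$. These are the Demazure compactifications of the Deligne–Lusztig varieties of $\mathrm{GL}_n$ [DL, DMR].

### 1.2 The standard conjectures

Let $X$ be smooth, projective and connected of dimension $d$ over an algebraically closed field. Write $H^*(X)$ for $\ell$-adic cohomology, with Tate twists trivialized. Let $A^k(X)\subset H^{2k}(X)$ be the $\mathbb Q$-span of the cycle classes. For an ample class $\omega\in A^1(X)$ and $k\le d/2$ put
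$$P^k_\omega=\{\alpha\in A^k:\omega^{d-2k+1}\alpha=0\},\qquad Q_\omega(\alpha,\beta)=(-1)^k\int_X\alpha\beta\,\omega^{d-2k}.$$
We say that $\mathrm{Std}(X,\omega)$ holds if, for all $k\le d/2$:

* **(HL)** $\omega^{d-2k}:A^k\to A^{d-k}$ is bijective;
* **(HR)** $Q_\omega$ is positive definite on $P^k_\omega$.

These are Grothendieck's standard conjecture $A(X,\omega)$ of Lefschetz type and his standard conjecture of Hodge type [Kl].

By the Lefschetz decomposition, they imply that homological and numerical equivalence agree on $X$. We call this property $D(X)$. Under $D(X)$, the algebra $A^*(X)$ is finite-dimensional and satisfies Poincaré duality. We then define $\mathrm{Std}(X,\omega)$ for real ample classes too, using $A^*(X)_{\mathbb R}$. We call $X$ **standard** if $D(X)$ holds and $\mathrm{Std}(X,\omega)$ holds for every real ample class $\omega$.

### 1.3 Previous results

Shimada's first main theorem says that $\#X[r,s]^c_l(\mathbb F_{q^\nu})$ is a polynomial in $q^\nu$, which he computes recursively [Sh, Thm. 1.3 and §2]. For $l=c=1$ he proves more: the cohomology is algebraic, his middle lattice has $p$-power discriminant, and its primitive part is definite [Sh, Cor. 1.6, Thms. 1.7 and 5.1].

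Orlik [Or] proves that the cycle map of $\overline X(w)$ is an isomorphism with $\overline{\mathbb Q}_\ell$-coefficients, and notes that this also follows from Lusztig [Lu]. Since $X[r,s]^c_l$ is an image of some $\overline X(w)$, the Tate conjecture for it with rational coefficients follows from their work.

Algebraicity of cohomology is not known to imply (HR) in positive characteristic. For the Coxeter word, $\overline X(w)$ is the iterated blow-up of $\mathbb P^{n-1}$ along all rational linear subspaces. For this variety, Ito [It] proved (HR) for $\mathrm{PGL}_n(\mathbb F_q)$-invariant polarizations, and Adiprasito–Huh–Katz [AHK] proved it for combinatorially ample classes.

Larson and Partida [LP] prove (HR) for certain polarizations on projectivized toric vector bundles, and record that the full conjecture is open for those varieties. Harashita [Ha] treats Hermitian varieties, and a proof for abelian varieties is announced in [OAI]. None of these results on (HR) is used below.

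### 1.4 New results

Write $\binom{n}{j}_t$ for the Gaussian binomial coefficient.

**Theorem A.** *Let $X=X[r,s]^c_l$, with arbitrary $n,l,c,r,s$ as above.*

1. *$X_{\overline{\mathbb F}_p}$ is standard.*
2. *The Chow motive of $X$ over $\mathbb F_q$, with coefficients in $\Lambda=\mathbb Z[1/p]$, is $\bigoplus_i\Lambda(-i)^{b_{2i}}$, where*
$$\sum_i b_{2i}t^i=\sum_{j=0}^{\min(l,c)}\left(\binom nj_q-\binom n{j-1}_q\right)t^{aj}\binom{a+l-j}{a}_t\binom{a+c-j}{a}_t. \tag{1}$$

Part 2 contains Shimada's first main theorem. Applying $\mathrm{Hom}(\Lambda(-i),-)$, $\mathrm{Hom}(-,\Lambda(-i))$ and the $\ell$-adic realization to it gives two further consequences:

* For every $\ell\ne p$, the $\mathbb Z_\ell$-cohomology is torsion-free and is isomorphic to $\mathrm{CH}^*(X)\otimes\mathbb Z_\ell$.
* The intersection pairing between the lattices of numerical cycle classes in complementary dimensions has determinant $\pm$ a power of $p$.

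By part 1, every primitive lattice is definite, with the predicted sign. Thus the discriminant and definiteness statements known for $l=c=1$ hold for the whole family. One must invert $p$ in part 2, since Shimada's K3 example has discriminant $\pm4$.

**Theorem B.** *Let $X$ be a finite product of varieties $X(I_1,\dots,I_m)$. Its Chow motive over $\mathbb F_q$ with $\Lambda$-coefficients is a sum of Tate motives, and its geometric components are standard.*

These results rest on two general theorems.

**Theorem C.** *Let $X$ be any smooth connected projective variety over an algebraically closed field. If $\mathrm{Std}(X,\omega_0)$ holds for one ample class $\omega_0\in A^1(X)$, then $X$ is standard.*

**Theorem D.** *Consider smooth connected projective varieties over an algebraically closed field $K$.*

1. *The projectivization of any vector bundle on a standard variety is standard.*
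2. *The blow-up of a standard variety along a standard subvariety is standard.*
3. *If $K=\overline{\mathbb F}_p$, $Y$ is standard, and $f:Y\to X$ is a surjective morphism, then $X$ is standard.*

For example, a smooth projective toric variety is standard: its Chow ring and ample cone do not depend on the field, so complex Hodge theory applies. Hence the projectivization of any vector bundle on it satisfies the Hodge standard conjecture for all ample classes. For a smooth base, this settles the case left open in [LP].

The difficulty in Theorem C is that Deligne's hard Lefschetz theorem concerns only *rational* ample classes. A priori, $Q_\omega$ could change signature across a real hypersurface with no rational points. We exclude this by an estimate, obtained by applying Deligne's theorem to a deformation to the normal cone. The idea of extracting an inequality from hard Lefschetz by adjusting a rational parameter goes back to Bloch and Gieseker [BG].

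## 2. Preliminaries

In §§2–4, varieties are smooth, projective and connected over an algebraically closed field. We use two published facts repeatedly.

**Hard Lefschetz** [De, 4.1.1]. If $\omega\in A^1(X)$ is ample, then $\omega^j:H^{d-j}(X)\to H^{d+j}(X)$ is bijective. In particular, $D(X)$ implies (HL) for rational ample classes.

**The key formula** [Fu, Prop. 6.7]. Let $\pi:W\to X$ be the blow-up of a smooth subvariety $\iota:Z\hookrightarrow X$ of codimension $e$, with normal bundle $N$. Let $j:E\hookrightarrow W$ be the exceptional divisor, and put $\xi=-E|_E$. Then
$$\pi^*\iota_*\gamma=j_*\Big(\gamma\sum_{i=0}^{e-1}c_i(N)\xi^{e-1-i}\Big)\qquad(\gamma\in A^*(Z)). \tag{2}$$

A *polarized module of weight $d$* is a finite-dimensional graded real vector space with a symmetric perfect pairing between degrees $k$ and $d-k$, together with a self-adjoint operator of degree one satisfying (HL) and (HR). We need three elementary properties.

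* **(P1)** Conditions (HL) and (HR) are open in the pairing and the self-adjoint operator.
* **(P2)** Raising all degrees by one and negating the pairing gives a polarized module of weight $d+2$.
* **(P3)** Tensor products of polarized modules are polarized, as are orthogonal sums in equal weight.

For tensor products, the Lefschetz decomposition and (P2) reduce the claim to the Hodge–Riemann relations on $\mathbb{CP}^i\times\mathbb{CP}^j$.

**Lemma 2.1.** *If $\mathrm{Std}(X,\omega)$ and $\mathrm{Std}(Y,\eta)$ hold, and $A^*(Y)$ spans $H^*(Y)$, then $\mathrm{Std}(X\times Y,\omega+\eta)$ holds.*

*Proof.* Take dual bases $e_i,e_i^\vee$ of $A^*(Y)$. By the Künneth formula, every $\gamma\in A^*(X\times Y)$ equals $\sum_i \mathrm{pr}_{X*}(\gamma e_i^\vee)\otimes e_i$. Hence $A^*(X\times Y)=A^*(X)\otimes A^*(Y)$, and (P3) applies. ∎

## 3. Independence of the polarization

**Lemma 3.1.** *Let $\dim Y=2k+m$ with $k,m\ge1$. Let $Z\subset Y$ be smooth and connected of dimension $k$, with normal bundle $N$, and let $\pi:W\to Y$ be its blow-up. Let $\mu\in A^1(Y)$ be such that $\pi^*\mu-E$ is ample. Suppose that $\gamma\in A^k(Y)$ and $\lambda\in\mathbb Q$ satisfy*
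$$\mu^m\gamma=\lambda[Z],\qquad \int_Z\gamma=\lambda\int_Z\frac{c(N)}{(1+\mu)^m}.$$
*Then $\gamma=0$.*

*Proof.* Let $b_i\in A^i(Z)$ be the components of $c(N)(1+\mu)^{-m}$. Classes of degree greater than $k$ vanish on $Z$, so in the polynomial ring $A^*(Z)[x]$ we have
$$(x+\mu)^m\sum_{i=0}^k b_ix^{k-i}=\sum_{i=0}^kc_i(N)x^{k+m-i}.$$
Put $g(x)=\sum_{i<k}b_ix^{k-1-i}$. Using $\mu b_k=0$ and dividing by $x$ gives
$$(x+\mu)^mg(x)=\sum_{i=0}^kc_i(N)x^{k+m-1-i}-b_kx^{m-1}.$$
Let $\Omega=(\pi^*\mu-E)^m$. Since $Z$ has codimension $k+m$, formula (2) yields
$$\Omega\cdot j_*g(\xi)=\pi^*[Z]-j_*(b_k\xi^{m-1}).$$
Also $(-E)^i=-j_*\xi^{i-1}$ for $i\geq 1$, and $(\mu\gamma)|_Z=0$. Therefore
$$\Omega\cdot\pi^*\gamma=\pi^*(\mu^m\gamma)-j_*(\gamma|_Z\,\xi^{m-1}).$$

As $H^{2k}(Z)$ is one-dimensional, the second hypothesis says that $\gamma|_Z=\lambda b_k$. Thus $\Omega$ kills the class
$$w=\pi^*\gamma-\lambda j_*g(\xi)\in H^{2k}(W).$$
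Hard Lefschetz on $W$ gives $w=0$. The fibres of $E\to Z$ have dimension $k+m-1>k-1$, so $\pi_*j_*g(\xi)=0$. Hence $\gamma=\pi_*w=0$. ∎

**Proposition 3.2.** *Assume $D(X)$. Let $1\le k\le d/2$ and $m=d-2k+1$. Let $Z\subset X$ be smooth and connected of dimension $k$, and let $B$ be a very ample divisor such that $\mathcal I_Z(B)$ is globally generated. Let $\omega\in A^1(X)$ be a rational class such that $\omega-B$ is ample and*
$$\sigma_Z(\omega):=(-1)^k\int_Z\frac{c(N_{Z/X})}{(1+\omega)^m}>0.$$
*If $Q_\omega$ is positive definite on $P^k_\omega$, then*
$$\Big(\int_Z\alpha\Big)^2\le m\,\sigma_Z(\omega)\,Q_\omega(\alpha,\alpha)\qquad\text{for all }\alpha\in P^k_\omega\otimes\mathbb R. \tag{3}$$

*Proof.* By (HL) and the Lefschetz decomposition, write
$$[Z]=\omega^{m-1}z+\omega^m\beta,\qquad z\in P^k_\omega,\quad \beta\in A^{k-1}(X).$$
For primitive $\alpha$ we have $\int_Z\alpha=(-1)^kQ_\omega(\alpha,z)$. By Cauchy–Schwarz, it suffices to show that the *rational* number
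$$t=\frac{Q_\omega(z,z)}{m\,\sigma_Z(\omega)}$$
is at most $1$. Suppose that $t>1$.

Put $Y=X\times\mathbb P^1$ and $Z'=Z\times\{0\}$, and let $\pi:W\to Y$ be the blow-up of $Z'$. Let $h$ be the class of $X\times\{0\}$, and put $\mu=\omega+th$.

We first check that $\pi^*\mu-E$ is ample. The sheaf $\mathcal I_{Z'}(B+h)$ is globally generated, so $\pi^*(B+h)-E$ is nef and $\pi$-ample. The class $(\omega-B)+(t-1)h$ is ample on $Y$. The sum of a nef $\pi$-ample class and the pullback of an ample class is ample, which proves the claim.

Now take $\gamma=z+mt\,h\beta$. Since $h^2=0$ and $\omega^mz=0$,
$$\mu^m\gamma=mt\,h(\omega^{m-1}z+\omega^m\beta)=mt\,[Z'].$$
Moreover $h|_{Z'}=0$ and $N_{Z'/Y}=N_{Z/X}\oplus\mathcal O$. By the choice of $t$,
$$\int_{Z'}\gamma=(-1)^kQ_\omega(z,z)=mt\int_{Z'}\frac{c(N_{Z'/Y})}{(1+\mu)^m}.$$
Lemma 3.1, with $\lambda=mt$, gives $\gamma=0$. Hence $z=0$ and $t=0$, a contradiction. ∎

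To use (3) we need enough smooth subvarieties. Write $A_k$ for the classes of $k$-dimensional cycles.

**Lemma 3.3.** *Assume $D(X)$. For $N$ large and all $k\le d/2$, the space $A_k(X\times\mathbb P^N)$ is spanned by classes of smooth connected subvarieties.*

*Proof.* For $N\ge k$ we have
$$A_k(X\times\mathbb P^N)=\bigoplus_{i\le k}A_i(X)\otimes[\mathbb P^{k-i}].$$
For each $j\le k$, choose finitely many integral subschemes $T\subset X$ whose classes span $A_j(X)$. By de Jong [dJ, Thm. 4.1], each $T$ admits a generically finite surjection $\widetilde T\to T$ with $\widetilde T$ smooth, projective and connected.

For $N$ large, all the varieties $\widetilde T\times\mathbb P^{k-j}$ embed in $\mathbb P^N$. Together with their maps to $X$, this embeds them in $X\times\mathbb P^N$.

The $i$-th component of the class of such a subvariety is the pushforward to $X$ of its intersection with $k-i$ hyperplanes. This is zero for $i>j$, and it is a positive multiple of $[T]$ for $i=j$. By triangularity, these classes span. ∎

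*Proof of Theorem C.* Choose $X'=X\times\mathbb P^N$ as in Lemma 3.3. Let $d'=d+N$, and let $H$ be the hyperplane class. By Lemma 2.1, $\mathrm{Std}(X',\omega_0+H)$ holds, and hence so does $D(X')$. We now use real coefficients.

We prove by induction on $k\le d/2$ that (HL) and (HR) hold in degree $k$ for every real ample class on $X'$. The case $k=0$ is the positivity of the top self-intersection.

Let $k\ge1$ and $m=d'-2k+1$. By induction, $\omega^{m+1}:A^{k-1}\to A^{d'-k+1}$ is bijective for every real ample $\omega$. This has two consequences.

* The map $\omega^m:A^k\to A^{d'-k+1}$ is surjective. Its kernels $P^k_\omega$ therefore form a continuous vector bundle on the ample cone.
* The decomposition $A^k=P^k_\omega\oplus\omega A^{k-1}$ is $Q_\omega$-orthogonal, and $Q_\omega$ is nondegenerate on the second summand. Thus (HR) in degree $k$ implies (HL) in degree $k$.

Let $U$ be the set of real ample classes satisfying (HR) in degree $k$. It is a nonempty open cone. Since the ample cone is connected, it suffices to show that $U$ is closed in it.

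Let $\omega$ be an ample class in the closure of $U$. Choose smooth connected $Z_1,\dots,Z_b$ spanning $A_k(X')$, and a very ample $B$ such that all $\mathcal I_{Z_i}(B)$ are globally generated. The polynomial $x\mapsto\sigma_{Z_i}(x\omega)$ has leading coefficient
$$\binom{m+k-1}{k}\int_{Z_i}\omega^k>0.$$
After replacing $\omega$ by a large multiple, we may therefore assume that $\omega-B$ is ample and that all $\sigma_{Z_i}(\omega)$ are positive. These conditions persist near $\omega$.

Because $U$ is open, $\omega$ is a limit of rational classes in $U$. Apply Proposition 3.2 to these classes and pass to the limit in the vector bundle $P^k$. We obtain (3) for $\omega$ and every $Z_i$. If $\alpha\in P^k_\omega$ is nonzero, then some $\int_{Z_i}\alpha$ is nonzero, by $D(X')$. Hence $Q_\omega(\alpha,\alpha)>0$. So $\omega\in U$, which completes the induction.

Finally, let $\omega$ be a real ample class on $X$, and let $0\neq\alpha\in P^k_\omega(X)$. The pullback of $\alpha$ to $X'$ is primitive for $\omega+H$, and
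$$0<Q_{\omega+H}(\alpha,\alpha)=\binom{d'-2k}{N}Q_\omega(\alpha,\alpha).$$
This proves (HR) on $X$. Property (HL) follows by induction on $k$, using the orthogonal decomposition above. ∎

## 4. Proof of Theorem D

By Theorem C, it suffices in each case to treat one rational polarization. Parts 1 and 2 use familiar limiting arguments; compare [It, §3]. Part 3 adapts to $\ell$-adic cohomology the analysis of de Cataldo and Migliorini [dCM].

### Projective bundles

Let $P\to X$ be the projectivization of a bundle of rank $e+1$, with relative hyperplane class $\xi$. Let $\omega$ be ample on $X$. Then $\omega+\varepsilon\xi$ is ample for small $\varepsilon>0$.

Write
$$A^*(P)=\bigoplus_{i=0}^e A^*(X)(\varepsilon\xi)^i,$$
and multiply the pairing by $\varepsilon^{-e}$. By the projective bundle relation, the coordinates of $(\varepsilon\xi)^{e+1}$ in this decomposition are $O(\varepsilon)$. As $\varepsilon\to0$, the pairing and the operator $\omega+\varepsilon\xi$ therefore converge to those of $X\times\mathbb P^e$. Lemma 2.1 and (P1) give $\mathrm{Std}(P,\omega+\varepsilon\xi)$ for small rational $\varepsilon>0$.

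### Blow-ups

Use the notation of (2), with $e\ge2$. For $\omega$ ample on $X$, the class $\omega_\varepsilon=\pi^*\omega-\varepsilon E$ is ample for small $\varepsilon>0$. For $\gamma\in A^*(Z)_{\mathbb R}$ put
$$u_i(\gamma)=\varepsilon^{\,i+1-e/2}j_*(\gamma\xi^i).$$
The blow-up formula gives
$$A^*(W)_{\mathbb R}=\pi^*A^*(X)_{\mathbb R}\oplus\bigoplus_{i=0}^{e-2}u_i\big(A^*(Z)_{\mathbb R}\big),$$
and the first summand is orthogonal to the others. The Lefschetz operator is given by
$$\omega_\varepsilon\pi^*\alpha=\pi^*(\omega\alpha)-\varepsilon^{e/2}u_0(\alpha|_Z),\qquad \omega_\varepsilon u_i(\gamma)=u_i(\omega\gamma)+u_{i+1}(\gamma),$$
where, by (2),
$$u_{e-1}(\gamma)=\varepsilon^{e/2}\pi^*\iota_*\gamma-\sum_{i=1}^{e-1}\varepsilon^iu_{e-1-i}(c_i(N)\gamma).$$
The pairing on the exceptional summands is
$$\int_Wu_i(\gamma)u_{i'}(\gamma')=-\varepsilon^{\,i+i'+2-e}\int_E\gamma\gamma'\xi^{i+i'+1}.$$
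It is zero for $i+i'<e-2$, equals $-\int_Z\gamma\gamma'$ for $i+i'=e-2$, and is $O(\varepsilon)$ otherwise.

The limit as $\varepsilon\to0$ is thus the orthogonal sum of $A^*(X)_{\mathbb R}$ and the shift (P2) of $A^*(Z\times\mathbb P^{e-2})_{\mathbb R}$. This module is polarized, and (P1) applies.

### Surjective morphisms

Put $d=\dim X$ and $n=\dim Y=d+e$. The map $f^*$ is injective on cohomology and preserves numerical triviality, so $D(Y)$ implies $D(X)$.

Fix ample divisor classes $\omega$ on $X$ and $\eta$ on $Y$. By $D(X)$ and hard Lefschetz, $Q_\omega$ is nondegenerate on $P^k_\omega$. It therefore suffices to prove that $Q_\omega(\alpha,\alpha)\ge0$ for $\alpha\in P^k_\omega$ and $k\ge1$. We omit $f^*$ from the notation.

**Step 1: the perverse grading.** The decomposition theorem [BBD, 5.4.4–5.4.5] gives
$$Rf_*\overline{\mathbb Q}_\ell[n]\cong\bigoplus_iK_i[-i],$$
with each $K_i$ a pure perverse sheaf. Put
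$$V_i^j=H^j(X,K_i)\subset H^{n+i+j}(Y,\overline{\mathbb Q}_\ell),\qquad V_i=\bigoplus_jV_i^j.$$
Multiplication by classes from $X$ preserves each $V_i$.

Perverse sheaves have no negative extensions. Multiplication by $\eta$ is therefore a sum $\sum_{b\le2}\eta_b$ with $\eta_b(V_i)\subset V_{i+b}$, and each $\eta_b$ commutes with $A^*(X)$. Relative hard Lefschetz [BBD, 5.4.10], applied to $f$ and to the map from $X$ to a point, gives isomorphisms
$$\eta_2^i:V^j_{-i}\to V^j_i\quad(i\ge0),\qquad \omega^j:V_i^{-j}\to V_i^j\quad(j\ge0).$$
These commuting operators define an action of $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Restricting to the diagonal shows that $\omega+\eta_2$ satisfies hard Lefschetz on $H^*(Y,\overline{\mathbb Q}_\ell)$.

On a dense open subset of $X$ we have $K_i=R^{e+i}f_*\overline{\mathbb Q}_\ell[d]$. Hence the generator $1$ of $H^0(Y)$ lies in $V_{-e}^{-d}$. It follows that $\alpha\in V_{-e}$. It also follows that $H^{2n}(Y)$, which is spanned by $\omega^d\eta_2^e(1)$, lies in $V_e$.

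The sheaf $K_{e+2}$ vanishes generically. Its support has dimension less than $d$, so $V_{e+2}^{-d}=0$. Thus $\eta_2^{e+1}(1)=0$, and hence $\eta_2^{e+1}\alpha=0$. Put $m=n-2k$. Since also $\omega^{d-2k+1}\alpha=0$, we get
$$(\omega+\eta_2)^{m+1}\alpha=0. \tag{4}$$

**Step 2: the primitive part of $\alpha$ on $Y$.** Let $\tau$ be an indeterminate, and put $\omega_\tau=\omega+\tau^2\eta$. Below, $O(\tau^b)$ refers to the order of vanishing of a rational function at $\tau=0$. By (HL) on $Y$, there is a unique $\beta\in A^{k-1}(Y)\otimes\mathbb Q(\tau)$ such that
$$\omega_\tau^{m+2}\beta=\omega_\tau^{m+1}\alpha.$$
The class $\alpha_\tau=\alpha-\omega_\tau\beta$ is then primitive for $\omega_\tau$.

Let $G$ act on $V_i$ by $\tau^{-i}$, and put
$$T=G\omega_\tau G^{-1}=\omega+\sum_{b\le 2}\tau^{2-b}\eta_b=\omega+\eta_2+O(\tau).$$
By (4),
$$T^{m+2}G\beta=\tau^eT^{m+1}\alpha=O(\tau^{e+1}).$$
The map $T^{m+2}:H^{2k-2}(Y)\to H^{2n-2k+2}(Y)$ is invertible at $\tau=0$. Hence $G\beta=O(\tau^{e+1})$.

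The operator $G$ commutes with multiplication by $\alpha$, and acts on $H^{2n}(Y)$ by $\tau^{-e}$. Therefore
$$\int_Y\alpha\,\omega_\tau^{m+1}\beta=\tau^e\int_Y\alpha\cdot T^{m+1}G\beta=O(\tau^{2e+1}).$$

Let $\delta>0$ be the degree of $\eta^e$ on a general fibre of $f$. By primitivity of $\alpha_\tau$ and the projection formula,
$$Q_{\omega_\tau}(\alpha_\tau,\alpha_\tau)=(-1)^k\int_Y\alpha\,\alpha_\tau\,\omega_\tau^m=\binom me\delta\,Q_\omega(\alpha,\alpha)\,\tau^{2e}+O(\tau^{2e+1}).$$
This is an identity in $\mathbb Q(\tau)$. The left side is nonnegative at every rational $\tau>0$, because $Y$ is standard. Letting $\tau\to0$ gives $Q_\omega(\alpha,\alpha)\ge0$. ∎

## 5. Deligne–Lusztig varieties

Call a smooth projective equidimensional $\mathbb F_q$-scheme **good** if its Chow motive with $\Lambda$-coefficients is a finite sum of Tate motives and its geometric components are standard.

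**Lemma 5.1.**

1. *Goodness is preserved by products, equidimensional disjoint unions, projective bundles, and blow-ups along good centres.*
2. *Let $f:Y\to X$ be a surjective morphism of smooth projective equidimensional $\mathbb F_q$-schemes. Suppose that $f$ is birational, a universal homeomorphism, or a tower of projective bundles. If $Y$ is good, then so is $X$.*

*Proof.* Part 1 follows from Lemma 2.1, Theorems C and D, and the projective bundle and blow-up formulas for integral Chow motives [Ma].

In part 2, the geometric components of $X$ are standard by Theorem D(3). In each case there is a class $\theta\in \mathrm{CH}^*(Y)\otimes\Lambda$ with $f_*\theta=[X]$. For a universal homeomorphism, this holds because its degree on each component is a power of $p$.

The correspondence $f_*(\theta\cdot-)$ is a left inverse of $f^*$, so the motive of $X$ is a summand of that of $Y$. Now $\mathrm{Hom}(\Lambda(i),\Lambda(j))$ is $\Lambda$ for $i=j$ and zero otherwise, and $\Lambda$ is a principal ideal domain. A summand of a finite sum of Tate motives is therefore again such a sum. ∎

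We also use the following description of blow-ups.

**(Bl)** Let $\varphi:\mathcal L\to\mathcal E$ be a map from a line bundle to a bundle of rank $e$ on a smooth scheme. Suppose that its zero scheme is smooth of codimension $e$. Then the scheme of lines in $\mathcal E$ containing the image of $\varphi$ is the blow-up of that zero scheme. Indeed, both have local equations $\varphi_iy_j=\varphi_jy_i$.

*Proof of Theorem B.* By Lemma 5.1(1), it suffices to show that each $X(I_1,\dots,I_m)$ is good. The reduction of words below follows the strategy of [Or], which builds on [DL, DMR, GP].

**Step 0: smoothness.** Without the condition $V^m=FV^0$, the defining equations give a tower of flag bundles over the last factor $\mathrm{Fl}$. Since $dF=0$, the map $(FV^0,V^m)$ from this tower to $\mathrm{Fl}^2$ is transverse to the diagonal. So $X(I_1,\dots,I_m)$ is smooth of pure dimension $\sum_j\operatorname{len}(w_{I_j})$. Here $w_I$ is the longest element of the parabolic subgroup of $\mathfrak S_n$ attached to $I$.

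By the same argument, the stratum where consecutive flags have relative positions $v_1,\dots,v_m$ has dimension $\sum_j\operatorname{len}(v_j)$.

**Step 1: increasing words.** For an $n$-dimensional $\mathbb F_q$-space $V$ and $1\le i\le n$, put
$$C_i(V)=\{V_1\subset\dots\subset V_i\subset V:\ \dim V_j=j,\ \ FV_j\subset V_{j+1}\text{ for }j<i\},$$
and let $C(V)=C_n(V)$. We show by induction on $n$, and then on $i$, that $C_i(V)$ is good of dimension $n-1$. This is clear for $C_1(V)=\mathbb P^{n-1}$.

For $i<n$, consider on $C_i(V)$ the natural map
$$\varphi:FV_i/FV_{i-1}\to V/V_i.$$
The scheme $C_{i+1}(V)$ parametrizes the lines containing its image. The zero scheme of $\varphi$ is defined by $FV_i=V_i$. The fixed scheme of Frobenius on a Grassmannian is reduced, so this zero scheme is $\coprod_U C(U)$, taken over the rational subspaces $U$ of dimension $i$.

By induction, this scheme is good of dimension $i-1$. Its codimension is $n-i$, which is the rank of $V/V_i$. By (Bl) and Lemma 5.1, $C_{i+1}(V)$ is good.

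Now let $w$ be a strictly increasing word with set of letters $I$. Then
$$\overline X(w)=\{V_\bullet: FV_i\subset V_{i+1}\text{ for }i\in I,\ \ FV_i=V_i\text{ for }i\notin I\}.$$
This is a disjoint union, indexed by rational partial flags, of products of varieties $C(U)$. Hence it is good.

**Step 2: moves on words.** Call a word $w$ good if $\overline X(w)$ is good. We prove that all words are good by induction on the length $m$. Assume that all shorter words are good.

*Rotation.* The map
$$(V^0,\dots,V^m)\mapsto(V^1,\dots,V^m,FV^1)$$
sends $\overline X(iu)$ to $\overline X(ui)$. Any $m$ successive rotations compose to Frobenius, so each rotation is a universal homeomorphism. Applying Lemma 5.1(2) around the cycle shows that goodness is invariant under rotation.

*Commutation.* If $|i-j|\ge2$, then $\overline X(u\,ij\,v)\cong\overline X(u\,ji\,v)$.

*Repetition.* Forgetting the middle flag makes $\overline X(u\,ii\,v)$ the projectivization of a rank two bundle over $\overline X(u\,i\,v)$. Thus a word of length $m$ with two equal adjacent letters is good.

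*Braid move.* Let $|i-j|=1$, and put $Y=X(u,\{i,j\},v)$, reading the letters of $u$ and $v$ as singletons. We claim that $\overline X(u\,iji\,v)$ is the blow-up of $Y$ along $\overline X(u\,i\,v)$, which is smooth of codimension two.

Let $A_\bullet,B_\bullet$ be the flags on the two sides of the entry $\{i,j\}$.

* If $j=i-1$, a lift to $\overline X(u\,iji\,v)$ is a line in $A_{i+1}/A_{i-1}$ containing the image of $B_{i-1}/B_{i-2}$.
* If $j=i+1$, a lift is a line in $A_{i+1}/A_{i-1}$ killed by the map to $B_{i+2}/B_{i+1}$.

In both cases, the zero scheme of the relevant map is $\{A_j=B_j\}=\overline X(u\,i\,v)$. The claim follows from (Bl), after dualizing in the second case.

Suppose that $u\,jij\,v$ is a good word of length $m$. Then $Y$ is good by Lemma 5.1(2). The shorter word $u\,i\,v$ is good, so $u\,iji\,v$ is good by Lemma 5.1(1). Thus goodness in length $m$ is invariant under braid moves.

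**Step 3: reduction to increasing words.** We use Tits's word property [BB, Thm. 3.3.1]. Any two reduced words for the same permutation are related by commutations and braid moves. These moves also transform any nonreduced word into one with two equal adjacent letters.

Suppose that some word of length $m$ is not good. By Step 2, every word obtained from it by rotations, commutations and braid moves is also not good, and is therefore reduced.

We show by descending induction on $b$ that these moves produce a word $uv$ in which the letters of $u$ are less than $b$, while $v$ is strictly increasing with letters at least $b$. For $b=n$, take $v$ empty.

For the inductive step, note that every element of $\mathfrak S_b$ has a reduced word containing the letter $b-1$ at most once. We may assume that $u$ is such a word. If the letter does not occur, there is nothing to do. Otherwise write $u=u'\,(b-1)\,u''$. The letters of $u''$ commute with those of $v$. Move $u''$ past $v$ and rotate it to the front. The result is $(u''u')\cdot\big((b-1)\,v\big)$, which has the required form.

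At $b=1$ the whole word is strictly increasing, contradicting Step 1. So every word is good.

**Step 4: arbitrary subsets.** Let $w$ be a concatenation of reduced words for $w_{I_1},\dots,w_{I_m}$. The forgetful map
$$\overline X(w)\to X(I_1,\dots,I_m)$$
is an isomorphism over the stratum with relative positions $w_{I_1},\dots,w_{I_m}$. By Step 0, this stratum and its preimage are dense. The map is therefore birational, and Lemma 5.1(2) applies. ∎

By Theorem D(3), every smooth connected projective variety over $\overline{\mathbb F}_p$ that is the image of a product of these varieties is also standard.

## 6. Proof of Theorem A

### Goodness

Consider the map
$$X\big(S\setminus\{n-c\},\,S\setminus\{l\}\big)\to X[q,1]^c_l,\qquad (V^0,V^1,V^2)\mapsto(L,M)=(V^0_l,V^0_{n-c}).$$
It is well defined because $FL=V^1_l\subset V^1_{n-c}=M$.

A point over $(L,M)$ consists of a complete flag refining $L\subset M$ and a complete flag refining $FL\subset M$. So the map is a tower of projective bundles. By Theorem B and Lemma 5.1(2), $X[q,1]^c_l$ is good.

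As observed in [Sh, §3], the map $(L,M)\mapsto(L^s,M)$ is a universal homeomorphism $X[q,1]^c_l\to X[r,s]^c_l$. Hence $X=X[r,s]^c_l$ is good. This proves everything except formula (1).

### The multiplicities

Since the motive is a sum of Tate motives, $\#X(\mathbb F_t)=\sum_i b_{2i}t^i$ for $t=q^\nu$. We count points on $X[q,1]^c_l$, using the classical diagonalization of incidence operators on finite Grassmannians; compare [Ds].

Write $[i]=(t^i-1)/(t-1)$ and $[a]!=[1]\cdots[a]$. Let $R_i$ be the real vector space with orthonormal basis $\mathrm{Gr}(i,n)(\mathbb F_t)$. Let $U:R_i\to R_{i+1}$ send a subspace to the sum of those containing it, and let $D$ be the adjoint of $U$. Both operators commute with the permutation induced by $F$.

On $R_l$, the operator $\Theta=D^aU^a/([a]!)^2$ has as its $(L,L')$ entry the number of $(n-c)$-dimensional subspaces containing $L+L'$. Therefore
$$\#X(\mathbb F_t)=\operatorname{tr}(\Theta F\mid R_l).$$

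Direct counting gives $DU-UD=[n-i]-[i]$ on $R_i$. Put $E_j=\ker(D|_{R_j})$, so that $R_j=E_j\oplus UR_{j-1}$. The commutation relation shows that $E_j=0$ for $j>n/2$, and that $U$ is injective on $R_{j-1}$ for $j\le n/2$. Since $\operatorname{tr}(F\mid R_j)=\binom nj_q$, we obtain
$$\operatorname{tr}(F\mid E_j)=\binom nj_q-\binom n{j-1}_q\qquad(j\le n/2).$$

For $v\in E_j$ and $j\le i\le n-j$, summing the commutation relation gives
$$DU^{i-j+1}v=t^j\,[i-j+1]\,[n-i-j]\;U^{i-j}v.$$
Thus $U^{i-j}$ is injective on $E_j$ for $j\le i\le n-j$, and is zero for $i>n-j$. We obtain an orthogonal decomposition
$$R_l=\bigoplus_{j\le\min(l,n-l)}U^{l-j}E_j.$$

On the $j$-th summand, $\Theta$ vanishes if $j>c$. If $j\le c$, it acts by the scalar
$$\frac1{([a]!)^2}\prod_{i=l}^{l+a-1}t^j[i-j+1][n-i-j]=t^{aj}\binom{a+l-j}{a}_t\binom{a+c-j}{a}_t.$$
Taking traces proves (1) for all $t=q^\nu$, and hence as a polynomial identity. ∎

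For $n=7$ and $l=c=2$, formula (1) reproduces the table of Betti numbers in [Sh, §2].
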